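\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{follow}{Corollary}[section]
\newtheorem{pr}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\re}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\xe}{\xi^{\rm eff}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\ind}{{\rm ind}}

\begin{document}
\begin{center}
{\Large \bf Optimal Remainders in the Threshold Asymptotics of the Spectral Shift Function on a Magnetic Strip}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $H_0$ be the Dirichlet Hamiltonian with constant magnetic field on a strip, and let $V=O(|y|^{-\alpha})$, $\alpha>1$, be an electric potential. We compare the spectral shift function (SSF) for $(H_0+V,H_0)$, at distance $|\lambda|$ from any threshold, with the SSF of a single 1D effective Hamiltonian. The largest possible order of the difference is exactly $|\lambda|^{1/2-1/\alpha}/|\ln|\lambda||$ if $\alpha<2$, and $\ln|\ln|\lambda||$ if $\alpha=2$. Thus a bounded remainder is false in general. We obtain one, however, in two situations: in a two-sided estimate which needs only an integrable bounded majorant of $V$, and in an explicit asymptotic formula for potentials with regular tails, valid for all $\alpha\in(1,2]$ on both sides of each threshold.
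\end{abstract}

\section{Introduction}
This article concerns the threshold singularities of the spectral shift function (SSF) for the pair $(H_0+V,H_0)$. Here $H_0$ is the Schr\"odinger operator with constant magnetic field on a strip, and $V$ decays along the strip at a rate $\alpha>1$. Briet, Raikov and Soccorsi \cite[Theorem 2.2]{BRS} enclosed this SSF between the SSFs of two 1D Hamiltonians, whose potentials depend on a fixed $\varepsilon>0$. At distance $|\lambda|$ from the threshold, their additive error is bounded below the threshold, and also above it if $\alpha>3/2$. Otherwise it is $O(\lambda^{\alpha-3/2-\delta})$ for any $\delta>0$. For $\alpha<2$ the two bounds typically differ by an amount of order $\varepsilon|\lambda|^{1/2-1/\alpha}$, so they determine the leading term but give no rate for the remainder. Later work has treated the half-plane \cite{BM}, Iwatsuka fields \cite{MP}, and 3D potentials of variable sign \cite{BLM}, where the thresholds are of another type. We know of no sharper result for the strip.

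One would like to put $\varepsilon=0$ and to have a bounded error. We show that this is impossible for every $\alpha\in(1,2]$ and every threshold, and we find the optimal error. We also strengthen the two-sided estimate of \cite{BRS}. Finally, for regular tails we compute the SSF up to $O(1)$. This includes the case $\alpha=2$ above the threshold, which was left aside in \cite{BRS}.

As in \cite{BRS}, we use the index representation of the SSF \cite{GM,P} and the index inequalities of \cite{BPR}. We apply them in finite volume and pass to a vague limit; see \cite{HM,GN} for such limits in other settings. The logarithm in our remainder has the same origin as the exponential lower bound on 1D eigenvalue splittings \cite{KS1} and the log-H\"older continuity of the density of states \cite{CS}, whose optimality is studied in \cite{GK}. For the 1D operators themselves, low energy asymptotics go back to \cite{Y} for $\alpha<2$ and to \cite{KS2,SW} for $\alpha=2$. We derive the uniform versions we need by the classical Pr\"ufer and Liouville transformations.

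Section 2 contains the statements. Section 3 is devoted to 1D estimates. The upper bounds are proved in Section 4, and the example showing optimality is constructed in Section 5.

\section{Main Results}
{\bf 2.1.} We begin with the notation. Let $b,L>0$, $I_L=(-L,L)$, $D=-i\partial_y$, and let
$$H_0=-\partial_x^2+(D-bx)^2$$
act in $L^2(I_L\times\re)$ with Dirichlet conditions. Its fibres $\hat H(k)=-\partial_x^2+(k-bx)^2$ have simple eigenvalues $E_1(k)<E_2(k)<\dots$, real normalized eigenfunctions $\psi_j(\cdot;k)$, and eigenprojections $\pi_j(k)$, all analytic in $k\in\re$. The $E_j$ are even, and $E_j(k)\asymp j^2+k^2$ by the minimax principle. By \cite[Theorem 2]{GS} (see \cite[Subsection 2.2]{BRS}), $kE_j'(k)>0$ for $k\ne0$, and $E_j''(0)>0$. The thresholds are $\cE_j=E_j(0)$.

Throughout the article $q\in{\mathbb N}$ is arbitrary but fixed, and
$$\mu=\tfrac12E_q''(0),\qquad \psi=\psi_q(\cdot;0),\qquad E=\cE_q+\lambda .$$
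Near $k=0$ we have $E_q(k)=\cE_q+e(k^2)$ with $e$ analytic, $e(0)=0$, $e'(0)=\mu$. For small $\lambda$ put
$$\Lambda=\Lambda(\lambda):=\mu\,e^{-1}(\lambda)=\lambda+O(\lambda^2).$$

All potentials are real. We write $F\in\cD_\alpha$ if $|F|\le C\jy^{-\alpha}$, where $\jy=(1+y^2)^{1/2}$. Suppose that $|V(x,y)|$ and $|U(y)|$ are majorized by a function $v(y)$ in $L^1(\re)\cap L^\infty(\re)$. Then the pairs $(H_0+V,H_0)$ and $(\mu D^2+U,\mu D^2)$ have trace-class resolvent differences. We denote their SSFs, normalized to vanish near $-\infty$, by $\xi(\cdot;V)$ and $\xe(\cdot;U)$. Relations involving SSFs are understood almost everywhere.

Let $J=1$ where $V\ge0$ and $J=-1$ elsewhere. For a function $\varepsilon(y)$ with $\sup|\varepsilon|<1$ set
$$w_\varepsilon(y)=\int_{I_L}\frac{|V(x,y)|\,\psi(x)^2}{J(x,y)-\varepsilon(y)}\,dx,\qquad w(y)=w_0(y)=\int_{I_L}V(x,y)\psi(x)^2dx .$$
For constant $\varepsilon$ these are the effective potentials of \cite{BRS}.\\

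{\bf 2.2.} Our principal result gives the exact accuracy of the effective Hamiltonian $\mu D^2+w$. Put
$$\Theta_\alpha(\lambda)=\begin{cases}|\lambda|^{\frac12-\frac1\alpha}\,|\ln|\lambda||^{-1},&1<\alpha<2,\\ \ln|\ln|\lambda||,&\alpha=2,\\ 1,&\alpha>2.\end{cases}$$

\begin{theorem}\label{t1}
(i) If $V\in\cD_\alpha$ with $\alpha>1$, then
$$\xi(\cE_q+\lambda;V)=\xe(\lambda;w)+O(\Theta_\alpha(\lambda)),\qquad\lambda\to0 .$$
(ii) For each $\alpha\in(1,2]$ there exist a smooth $V\in\cD_\alpha$ with $\partial_yV\in\cD_{3\alpha/2}$, and $c>0$, such that
$$\xi(\cE_q+\lambda;V)\le\xe(\lambda;w)-c\,\Theta_\alpha(\lambda)$$
on a sequence of open intervals accumulating at $0$ from both sides.
\end{theorem}

Part (i) is proved in Subsection 4.4, and part (ii) in Section 5. Both use the next theorem, proved in Subsection 4.3.

\begin{theorem}\label{t2}
Let $|V(x,y)|\le v(y)$. Let $\varepsilon:\re\to(0,1)$ be continuous with $\sup\varepsilon<1$, and assume that $g:=v/\varepsilon\in L^1(\re)\cap L^\infty(\re)$.\\
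(i) For $0<|\lambda|<\lambda_0=\lambda_0(q,b,L)$ we have
\begin{equation}\label{sand}
\xe(\Lambda;w_{-\varepsilon})-{\mathcal R}\le\xi(\cE_q+\lambda;V)\le\xe(\Lambda;w_\varepsilon)+{\mathcal R},
\end{equation}
where ${\mathcal R}=C(1+\|g\|_{L^1})$ and $C$ depends only on $q,b,L,\|g\|_{L^\infty}$.\\
(ii) For $\lambda<0$ the same is true with $\lambda$ in place of $\Lambda$. For $\lambda>0$ and $g\in\cD_\beta$, $\beta\in(1,2)$, it is true with $\lambda$ in place of $\Lambda$ and ${\mathcal R}=O(1+\lambda^{\frac32-\frac2\beta})$.
\end{theorem}

{\em Remark}: Part (ii) with constant $\varepsilon$ contains \cite[Theorem 2.2]{BRS}. The error is now bounded for all $\alpha\ge4/3$. For smaller $\alpha$ it is improved as well, since $\frac32-\frac2\alpha>\alpha-\frac32$ on $(1,2)$.\\

{\bf 2.3.} For regular tails the whole unbounded part of the SSF is explicit. With $t_\pm=\max(\pm t,0)$, set
$$\Xi(\lambda)=\frac1{\pi\sqrt\mu}\int_\re\Big(\lambda_+^{1/2}-(\lambda-w(y))_+^{1/2}\Big)dy .$$
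For $\alpha\in(1,2)$ we introduce two conditions.
\begin{itemize}
\item[(A)] $w-W\in\cD_\gamma$ for some $\gamma>1+\alpha/2$ and some $W\in C^2(\re)$ such that $W\to0$, $|W'|\asymp|y|^{-\alpha-1}$ and $W''=O(|y|^{-\alpha-2})$ as $|y|\to\infty$.
\item[(B)] Either $q=1$, or $V=V_1+V_2$ with $V_1\in\cD_\alpha$ and $\partial_yV_1,V_2\in\cD_\sigma$ for some $\sigma>1+\alpha/4$.
\end{itemize}
If $\alpha>4/3$, every $V\in\cD_\alpha$ satisfies (B), with $V_1=0$.

\begin{theorem}\label{t3}
(i) Let $V\in\cD_\alpha$, $\alpha\in(1,2)$, satisfy (A) and (B). Then both $\xi(\cE_q+\lambda;V)$ and $\xe(\lambda;w)$ equal $\Xi(\lambda)+O(1)$ as $\lambda\to0$.\\
(ii) Let $V\in\cD_2$ and $y^2w(y)=\omega_\pm+O(|y|^{-\delta})$ as $y\to\pm\infty$, with $\delta>0$. Then both functions equal
\begin{equation}\label{log}
-\frac{|\ln|\lambda||}{2\pi}\sum_{\varsigma=\pm}\Big(\frac{\omega_\varsigma}\mu+\frac14\Big)_-^{1/2}+O(1),\qquad\lambda\to0 .
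\end{equation}
If only $y^2w(y)\to\omega_\pm$, this holds with remainder $o(|\ln|\lambda||)$.
\end{theorem}

The proof occupies Subsections 4.4 and 4.5. The following consequence, proved in Subsection 4.6, gives a bounded remainder for the leading terms found in \cite[Corollary 2.1]{BRS}.

\begin{follow}\label{c1}
Let $V\in\cD_\alpha$, $\alpha\in(1,2)$, satisfy (B). Assume that $w(y)=\omega_\pm|y|^{-\alpha}+O(|y|^{-\gamma})$ as $y\to\pm\infty$, with $\omega_\pm\neq0$ and $\gamma>1+\alpha/2$. Put ${\mathcal C}_\alpha=\frac1\pi\int_0^1(t^{-\alpha}-1)^{1/2}dt$ and $\Omega^\pm=\sum_\varsigma(\omega_\varsigma)_\pm^{1/\alpha}$. Then, as $\lambda\downarrow0$,
\begin{align*}
\xi(\cE_q-\lambda;V)&=-\mu^{-1/2}{\mathcal C}_\alpha\,\Omega^-\lambda^{\frac12-\frac1\alpha}+O(1),\\
\xi(\cE_q+\lambda;V)&=-\mu^{-1/2}{\mathcal C}_\alpha\big(\Omega^-\csc\tfrac\pi\alpha+\Omega^+\cot\tfrac\pi\alpha\big)\lambda^{\frac12-\frac1\alpha}+O(1).
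\end{align*}
\end{follow}

{\em Remark}: The potential in Theorem \ref{t1} (ii) satisfies (B), so (A) cannot be omitted. We make no claim of optimality for the exponent $1+\alpha/4$ in (B), or for the remainder in Theorem \ref{t2} (ii).

\section{Oscillation Estimates}
{\bf 3.1.} Let $N(A)$ be the number of negative eigenvalues of an operator $A$, that is, the maximal dimension of a subspace on which its form is negative definite. For $\ell\in{\mathbb N}$ let $h_\ell$ be the operator $\mu D^2$ on $(-\ell,\ell)$ with periodic conditions, and put
$$\xe_\ell(\lambda;U)=N(h_\ell-\lambda)-N(h_\ell+U-\lambda).$$
Estimates involving $\ell$ are asserted for almost every small $\lambda\ne0$ and all $\ell\ge\ell(\lambda)$, where $\ell(\cdot)$ is locally bounded away from $0$. Their constants depend neither on $\lambda$ nor on $\ell$.

Let $N_I(U)=N(\mu D^2+U)$, the operator being taken on $I=(a,a')$ with Dirichlet conditions. A Dirichlet condition at one point changes a counting function by at most one. We may therefore cut $(-\ell,\ell)$ into intervals at a cost of $O(1)$ per cut. In the proofs of this section we treat only $(0,\ell)$, and we assume $\mu=1$, as we may after dividing $U$ and $\lambda$ by $\mu$.

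Given a smooth $p>0$, the Pr\"ufer angle of the Dirichlet solution of $u''=Uu$, defined by $\tan\theta=pu/u'$, satisfies
\begin{equation}\label{pruf}
\theta'=p\cos^2\theta-\frac Up\sin^2\theta+\frac{p'}p\sin\theta\cos\theta,\qquad\theta(a)=0 .
\end{equation}
By Sturm's theorem, $|N_I(U)-\theta(a')/\pi|\le1$. Constant choices of $p$ give
\begin{equation}\label{free}
\Big|N_I(U-\kappa^2)-\frac{\kappa|I|}\pi\Big|\le1+\frac1\kappa\int_I|U|\quad(\kappa>0),\qquad N_I(U)\le1+|I|\sup_I|U|^{1/2}.
\end{equation}
We set $Y=C_0|\lambda|^{-1/\alpha}$, with $C_0$ so large that the fixed $\cD_\alpha$ potentials under consideration are bounded by $|\lambda|/2$ for $|y|\ge Y$. For $\alpha\in(1,2]$ and any $C_0>0$,
\begin{equation}\label{theta}
\int_2^Y\frac{y^{-\alpha/2}}{\ln y}\,dy\asymp\Theta_\alpha(\lambda).
\end{equation}

\begin{lemma}\label{l1}
Let $\alpha\in(1,2]$, $\delta>0$, $U_1,U_2\in\cD_\alpha$ and $U_1-U_2\in\cD_{\alpha+\delta}$. Then $\xe_\ell(\lambda;U_1)-\xe_\ell(\lambda;U_2)=O(\Theta_\alpha(\lambda))$.
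\end{lemma}
\begin{proof}
Let $\theta_1,\theta_2$ be the angles for $U_1-\lambda$ and $U_2-\lambda$ on $I=(a,a')\subset(2,Y)$, with $p=y^{-\alpha/2}\ge1/y$. The right-hand sides of \eqref{pruf} are Lipschitz in $\theta$ with constant $Cp$, and they differ by at most $Ca^{-\delta}p$. Gronwall's inequality gives
$$|\theta_1(a')-\theta_2(a')|\le Ca^{-\delta}\exp\Big(C\int_Ip\Big).$$
Suppose that $\int_Ip/\ln y\le c$, where $c=\min(\ln2,\delta/(2C))$. Then $\ln a'\le2\ln a$, hence $\int_Ip\le2c\ln a$, and the two counting functions on $I$ differ by $O(1)$. By \eqref{theta}, $(2,Y)$ splits into $O(\Theta_\alpha)$ such intervals.

On $(Y,\ell)$ both counting functions vanish if $\lambda<0$. If $\lambda>0$, take $p=\sqrt\lambda$, so that $\theta_j'=\sqrt\lambda-\lambda^{-1/2}U_j\sin^2\theta_j$. On $I\subset(Y,\ell)$ the angles then differ by at most $CY^{-\delta}\exp(C\lambda^{-1/2}\int_Iy^{-\alpha})$. This is bounded if $\lambda^{-1/2}\int_Iy^{-\alpha}\le\delta C^{-1}\ln Y$. The number of such intervals needed is $O(1+Y^{1-\alpha/2}/\ln Y)=O(\Theta_\alpha)$.
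\end{proof}

{\bf 3.2.} We turn to regular tails. For $\alpha\in(1,2)$ and $\delta>0$ put
\begin{equation}\label{rho}
p=(\jy^{-\alpha}+|\lambda|)^{1/2},\qquad\rho=\jy^{-1-\delta}p .
\end{equation}

\begin{lemma}\label{l2}
Assume (A). Let $\lambda'=\lambda+O(\lambda^2)$, and let $U$, which may depend on $\lambda$, satisfy $|U-w|\le C\rho$. Then $\xe_\ell(\lambda';U)=\Xi(\lambda)+O(1)$. Moreover, replacing $w$ by $W$ in $\Xi$ changes it by $O(1)$.
\end{lemma}
\begin{proof}
We first check that $\Xi(\lambda')-\Xi(\lambda)=O(1)$. For $|y|\le Y$ the integrands differ by $O(|\lambda|)$, and $Y|\lambda|\to0$. For $|y|>Y$ they vanish if $\lambda<0$, and differ by $O(\lambda^{1/2}|w|)$ if $\lambda>0$. So we may assume $\lambda'=\lambda$. Decreasing $\delta$, we also have $|U-W|+|w-W|\le C\rho$.

Fix a large $y_0$. The interval $(0,y_0)$ contributes $O(1)$. On $(y_0,\infty)$ the function $W$ is monotone and $|W|\asymp y^{-\alpha}$. Put $Q=\lambda-W$. If $\lambda W<0$, set $d=1$. Otherwise $Q$ has a single zero $y_*\asymp|\lambda|^{-1/\alpha}$, and we set $d=\min(1,|y-y_*|/y_*)$. In both cases (A) gives $|Q|\asymp p^2d$. Hence
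\begin{equation}\label{int}
\int_{y_0}^\infty\rho\,|Q|^{-1/2}\le C\int_{y_0}^\infty y^{-1-\delta}d^{-1/2}\le C .
\end{equation}
Since $|s_+^{1/2}-t_+^{1/2}|\le|s-t|\,|t|^{-1/2}$, this proves the last assertion of the lemma.

If $y_*$ exists, remove the interval $|y-y_*|\le l:=y_*^{(1+\alpha)/3}$. There $|Q|+\rho\le Cl^{-2}$, so it contributes $O(1)$ both to the counting function and to $\int Q_+^{1/2}$. On the remaining set $d\ge cy^{(\alpha-2)/3}$, and therefore $\rho/|Q|\le Cy^{-\delta}$. Thus, for $y_0$ large, a component on which $Q<0$ contributes nothing.

On a component $I$ with $Q>0$ substitute $s=\int Q^{1/2}dy$ and $u=Q^{-1/4}\tilde u$. The equation $u''=(U-\lambda)u$ becomes $\tilde u_{ss}+(1+f)\tilde u=0$, where
$$\int|f|\,ds\le C\int_I\Big(\frac\rho{Q^{1/2}}+\frac{|Q''|}{Q^{3/2}}+\frac{Q'^2}{Q^{5/2}}\Big)dy\le C+C\int_Iy^{\alpha/2-2}d^{-5/2}dy\le C .$$
In the last step we used $y_*^{\alpha/2-1}(l/y_*)^{-3/2}=1$. By \eqref{free}, $N_I(U-\lambda)=\pi^{-1}\int_IQ^{1/2}+O(1)$. It remains to subtract the result from $N_{(0,\ell)}(-\lambda)=\pi^{-1}\ell\lambda_+^{1/2}+O(1)$ and to take $\ell$ large.
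\end{proof}

\begin{lemma}\label{l3}
If $U\in\cD_2$ and $y^2U(y)=\omega_\pm+O(|y|^{-\delta})$ as $y\to\pm\infty$, with $\delta>0$, then $\xe_\ell(\lambda;U)$ equals \eqref{log}.
\end{lemma}
\begin{proof}
By \eqref{free}, the intervals $(0,1)$ and $(Y,\ell)$ contribute $O(1)$ to $\xe_\ell$, and $N_{(1,Y)}(-\lambda)=O(1)$. The substitution $y=e^s$, $u=y^{1/2}\tilde u$ gives
$$N_{(1,Y)}(U-\lambda)=N_{(0,S)}(\omega_++\tfrac14+f),\qquad S=\ln Y,$$
with $|f(s)|\le C(e^{-\delta s}+e^{-2(S-s)})$. If $\omega_+<-1/4$, this is $\pi^{-1}|\omega_++\frac14|^{1/2}S+O(1)$ by \eqref{free}. Otherwise, Bargmann's bound on the two halves of $(0,S)$ shows that it is at most $1+\int_0^S\min(s,S-s)|f|\,ds=O(1)$.
\end{proof}

\section{Analysis of the Spectral Shift Function}
{\bf 4.1.} We first reduce the problem to finite volume. Let $H_\ell$ be the operator $H_0$ on $I_L\times(-\ell,\ell)$, with periodic conditions in $y$. It is the orthogonal sum of the $\hat H(k)$, $k\in\frac\pi\ell{\mathbb Z}$. Put
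$$\xi_\ell(E;V)=N(H_\ell-E)-N(H_\ell+V-E).$$

\begin{lemma}\label{l4}
Let $|V|,|U|\le v\in L^1(\re)\cap L^\infty(\re)$. Then $\xi_\ell(\cdot;V)\to\xi(\cdot;V)$ and $\xe_\ell(\cdot;U)\to\xe(\cdot;U)$ as distributions when $\ell\to\infty$.
\end{lemma}
\begin{proof}
Write $V=KGK$ with $K=v^{1/2}$ and $|G|\le1$. For $z<-\|v\|_{L^\infty}$ put $T_n=K(H_0-z)^{-n}K$. The trace formula and the resolvent identity give
\begin{equation}\label{st}
\int\frac{\xi(E;V)\,dE}{(E-z)^2}={\rm Tr}\,\big((1+GT_1)^{-1}GT_2\big).
\end{equation}
The same holds for $\xi_\ell$ and the analogous operators $T_{n,\ell}$, which we extend by zero to $|y|>\ell$.

The operator-valued kernel of $(H_\ell-z)^{-n}$ is the Riemann sum $\frac1{2\ell}\sum_ke^{ik(y-y')}(\hat H(k)-z)^{-n}$. Since $\|(\hat H(k)-z)^{-1}\|\le C\langle k\rangle^{-2}$, it converges pointwise and boundedly to the kernel of $(H_0-z)^{-n}$. As $v\in L^1$, we get $T_{n,\ell}\to T_n$ in norm. Likewise ${\rm Tr}\,T_{2,\ell}\to{\rm Tr}\,T_2$, because ${\rm Tr}\,(\hat H(k)-z)^{-2}\le C\langle k\rangle^{-3}$. For nonnegative operators these two facts imply convergence in trace norm \cite[Chapter 2]{S}. Hence the transforms \eqref{st} converge.

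The functions $\xi_\ell(\cdot;v)$ and $\xi_\ell(\cdot;v)-\xi_\ell(\cdot;V)$ are nonnegative. By Helly's theorem and uniqueness for the Stieltjes transform, they converge vaguely to their infinite-volume counterparts. Indeed, mass escaping to infinity would add a constant to the limiting transform, and this is excluded by letting $z\to-\infty$. Subtraction gives the first assertion. The second is proved in the same way.
\end{proof}

Inequalities survive distributional limits, and $\lambda\mapsto\Lambda$ is a local diffeomorphism. It is therefore enough to prove the theorems of Section 2 for $\xi_\ell$ and $\xe_\ell$, with the convention of Subsection 3.1.

We need two known facts about the index $\ind(\tilde\cM,\cM)$ of the pair of negative spectral projections of $\tilde\cM$ and $\cM$. Let $A$ be self-adjoint and bounded below, with Hilbert--Schmidt resolvent. Let $K$ be bounded, and let $\cM=\cM^*$ be bounded and boundedly invertible. Then for almost every $E$,
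\begin{equation}\label{bs}
N(A-E)-N(A+K^*\cM^{-1}K-E)=\ind(\cM+K(A-E)^{-1}K^*,\cM);
\end{equation}
see \cite{GM,P} and \cite[Theorem 4.1]{BRS}. Next, let $n_*(s;S)$ be the number of singular values of $S$ exceeding $s$. If $\cM$ has no spectrum in $[-1,1]$, and $S,T$ are compact and self-adjoint, then
\begin{multline}\label{ii}
\ind(\cM+1+T,\cM+1)-n_*(1;S)\le\ind(\cM+S+T,\cM)\\ \le\ind(\cM-1+T,\cM-1)+n_*(1;S);
\end{multline}
see \cite[Subsection 3.2]{BPR} and \cite[Lemma 4.1]{BRS}.\\

{\bf 4.2.} Here we isolate the part of the resolvent that contributes a bounded error. Consider functions $R(k)$, depending on $\lambda$, with values in the operators on $L^2(I_L)$. We call $R$ {\em tame} if, uniformly for small $\lambda$, it is a sum of boundedly many terms of the following two kinds:
\begin{itemize}
\item poles $(k-z)^{-1}G$, where $z\in{\mathbb C}$ and $G$ has bounded norm and rank;
\item functions which, for each $s>0$, can be written as $r_0+r_1$ with $\|r_0(k)\|\le s$ and trace norm $\|r_1(k)\|_1\le C_s{\bf 1}_{\{|k|\le C_s\}}$.
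\end{itemize}
A function of bounded rank and of norm $O(\langle k\rangle^{-1})$ is of the second kind. In our applications the poles avoid $\frac\pi\ell{\mathbb Z}$ for almost every $\lambda$, and we consider only such $\lambda$.

\begin{lemma}\label{l5}
Let $R$ be tame, $0\le g\in L^1(\re)\cap L^\infty(\re)$, and $s>0$. Then, on $I_L\times(-\ell,\ell)$,
$$n_*(s;g^{1/2}R(D)g^{1/2})\le C(1+\|g\|_{L^1}),$$
where $C$ depends on $g$ only through $\|g\|_{L^\infty}$.
\end{lemma}
\begin{proof}
By the Ky Fan inequality we may treat the terms separately. The operator $g^{1/2}r_0(D)g^{1/2}$ can be given arbitrarily small norm, and
$$\|g^{1/2}r_1(D)g^{1/2}\|_1\le\frac{\|g\|_{L^1}}{2\ell}\sum_k\|r_1(k)\|_1\le C\|g\|_{L^1}.$$
For a pole it suffices to consider the scalar operator $T=g^{1/2}(D-z)^{-1}g^{1/2}$. Split $(-\ell,\ell)$ into at most $1+\|g\|_{L^1}/s$ intervals $I=(a,a')$ with $\int_Ig\le s$. Suppose that $F=g^{1/2}f$ satisfies $\int_Ie^{-izy}F=0$ for each $I$. Then on $I$,
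$$(D-z)^{-1}F(y)=i\int_a^ye^{iz(y-t)}F(t)\,dt=-i\int_y^{a'}e^{iz(y-t)}F(t)\,dt,$$
since this function solves the equation and vanishes at all the endpoints. In one of the two integrals the exponential has modulus at most one. Hence $\|Tf\|_{L^2(I)}\le s\|f\|_{L^2(I)}$, and $n_*(s;T)$ does not exceed the number of intervals.
\end{proof}

Write $\Lambda=\mu\kappa^2$, with $\kappa$ real or imaginary, and define $m>0$ on $\re$ by
\begin{equation}\label{m}
m(k)^2=\frac{\mu k^2-\Lambda}{E_q(k)-E}.
\end{equation}
Near $k=0$ the right-hand side is $\mu(k^2-\kappa^2)/(e(k^2)-e(\kappa^2))$. So $m$ is jointly analytic near $(k,\lambda)=(0,0)$, and equals $1$ at that point.

\begin{lemma}\label{l6}
The following functions are tame:
$$R^\perp(k)=\sum_{j\ne q}\frac{\pi_j(k)}{E_j(k)-E},\qquad R(k)=(\hat H(k)-E)^{-1}-\frac{\pi_q(0)}{\mu k^2-\Lambda}.$$
\end{lemma}
\begin{proof}
The sum over $j>q$ is of the second kind, since there $E_j(k)-E\ge c(j^2+k^2)$. A term with $j<q$ has two simple real poles, at which $|E_j'|\ge c$. After subtraction of the principal parts it has rank at most $3$ and norm $O(\langle k\rangle^{-1})$. Finally,
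$$R(k)-R^\perp(k)=\frac{m(k)^2\pi_q(k)-\pi_q(0)}{\mu(k^2-\kappa^2)}.$$
At $k=\pm\kappa$ the numerator is $O(|\kappa|)$, so the residues are bounded. They have rank at most $2$. After subtraction of the principal parts, the function is bounded in a fixed small disc about $0$ by the maximum principle. For real $k$ outside this disc it is $O(|k|^{-1})$. Its rank is bounded.
\end{proof}

{\bf 4.3.} We now prove Theorem \ref{t2}. Take $K=(|V|/\varepsilon)^{1/2}\le g^{1/2}$ and $\cM=J/\varepsilon$, and let $K_1u=K\psi u$ for $u\in L^2(-\ell,\ell)$. Then $K\cM^{-1}K=V$, $K_1^*(\cM\mp1)^{-1}K_1=w_{\pm\varepsilon}$, and
$$K(H_\ell-E)^{-1}K=K_1(h_\ell-\Lambda)^{-1}K_1^*+KR(D)K .$$
By \eqref{bs} and \eqref{ii}, the finite-volume version of \eqref{sand} holds with ${\mathcal R}=n_*(1;g^{1/2}R(D)g^{1/2})$. Lemmas \ref{l5} and \ref{l6} give part (i).

For part (ii) we must add $(\mu k^2-\Lambda)^{-1}-(\mu k^2-\lambda)^{-1}$, multiplied by $\pi_q(0)$, to $R$. If $\lambda<0$, this function is uniformly $O(\langle k\rangle^{-4})$, hence tame.

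Let $\lambda>0$. Write $(\Lambda/\mu)^{1/2}=\kappa=k_0+d$ and $(\lambda/\mu)^{1/2}=k_0-d$. Then $d=O(\lambda^{3/2})$, and we may assume $d\ne0$. By partial fractions, the additional function equals
$$\frac d{\mu\kappa}\sum_\pm\big((k\pm k_0)^2-d^2\big)^{-1}$$
up to poles with residues $O(\lambda^{1/2})$, which are tame. The two terms are alike, so consider $T=d\kappa^{-1}g^{1/2}((D-k_0)^2-d^2)^{-1}g^{1/2}$.

Let $F$ be supported in $I=(a,a')\subset(0,\ell)$ and orthogonal to $e^{i(k_0\pm d)y}$. Then $((D-k_0)^2-d^2)^{-1}F$ is supported in $\bar I$, where it is given by the kernel
$$e^{ik_0(y-t)}\,d^{-1}\sin\big(d(\min(y,t)-a)\big)\cos\big(d(\max(y,t)-a)\big).$$
Indeed, this kernel produces a solution vanishing at $a$ and $a'$ together with its derivative. Thus, on a subspace of $L^2(I)$ of codimension at most $2$, the operator $T$ maps into $L^2(I)$ with norm at most
\begin{equation}\label{loc}
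C\min\Big(\lambda\int_I(y-a)g\,dy,\ \lambda^{-1/2}\int_Ig\,dy\Big).
\end{equation}
Cut $(0,\lambda^{-2/\beta})$ at the points where $\lambda^{1/2}y^{1-\beta/2}$ is a multiple of a small constant $c$. The first quantity in \eqref{loc} is then $O(c^2)$ on each piece. Cut $(\lambda^{-2/\beta},\ell)$ into pieces on which the second quantity is at most $c$. Each of these steps needs $O(1+\lambda^{3/2-2/\beta})$ pieces. Treating $(-\ell,0)$ symmetrically, we get $n_*(s;T)=O(1+\lambda^{3/2-2/\beta})$ for every $s>0$. This proves part (ii).\\

{\bf 4.4.} Next we deduce Theorem \ref{t3} (ii) and Theorem \ref{t1} (i). Let $V\in\cD_\alpha$ with $\alpha\in(1,2]$. Choose $\delta>0$ so small that $\beta=\alpha-\delta>1$ and $\frac32-\frac2\beta>\frac12-\frac1\alpha$. Apply Theorem \ref{t2} (ii) with $\varepsilon=\frac12\jy^{-\delta}$. We have ${\mathcal R}=O(\Theta_\alpha)$ and $w_{\pm\varepsilon}-w\in\cD_{\alpha+\delta}$, so Lemma \ref{l1} gives Theorem \ref{t1} (i) for these $\alpha$.

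If $\alpha=2$, then ${\mathcal R}=O(1)$, and Lemma \ref{l3}, applied to $w$ and $w_{\pm\varepsilon}$, gives \eqref{log}. If only $y^2w\to\omega_\pm$, enclose these three potentials between potentials with tails $(\omega_\pm-s)y^{-2}$ and $(\omega_\pm+s)y^{-2}$. Then use the monotonicity of $\xe_\ell$ in $U$, and let $s\downarrow0$. Finally, Theorem \ref{t1} (i) for $\alpha>2$ follows from \eqref{log} with $\omega_\pm=0$.\\

{\bf 4.5.} Theorem \ref{t3} (i) follows at once from Lemma \ref{l2} and the next proposition. Its proof uses the fact that the bands $j<q$ reach the energy $\cE_q$ only at momenta separated from zero.

\begin{pr}\label{p1}
Let $V\in\cD_\alpha$, $\alpha\in(1,2)$, satisfy (B). If $\delta$ in \eqref{rho} is small enough, then
$$\xe_\ell(\Lambda;w-C\rho)-C\le\xi_\ell(\cE_q+\lambda;V)\le\xe_\ell(\Lambda;w+C\rho)+C .$$
\end{pr}
\begin{proof}
We regard functions of $(x,y)$ as $L^2(I_L)$-valued functions of $y$, with pointwise norm $|\cdot|$. Take $\delta\le\alpha-1$, and also $\delta\le\sigma-1-\alpha/4$ if $q\ge2$. Put $g=\jy^{-1-\delta}$ and $\tau=g/p\le1$. Then
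\begin{equation}\label{wts}
\jy^{-\alpha}\le g=(\tau\rho)^{1/2},\qquad g+\rho\le C\tau,\qquad\jy^{-2\alpha}\le\rho,\qquad g^{-1}\jy^{-2\sigma}\le\rho,
\end{equation}
the last inequality being needed only for $q\geq2$. Write ${\mathfrak e}[u]=\int(\tau|u'|^2+\rho|u|^2)$.

{\em Step 1: weighted bounds.} The $2\ell$-periodic extension $\varpi$ of any of $\tau$, $\rho$, $g^{-1}$ satisfies $\varpi(y+t)\le C\langle t\rangle^4\varpi(y)$. If $a$ is a scalar or $L^2(I_L)$-valued symbol in the Sobolev space ${\rm H}^3(\re)$, its convolution kernel satisfies $\int\langle t\rangle^2|\check a(t)|dt\le C\|a\|_{{\rm H}^3}$. Therefore, for periodic $u$,
\begin{equation}\label{mult}
\int\varpi|a(D)u|^2\le C\|a\|_{{\rm H}^3}^2\int\varpi|u|^2 .
\end{equation}

Let $\chi(k)=m(k)\psi_q(\cdot;k)$. We claim that $m\asymp1$ and that every $k$-derivative of $\chi$ is bounded, uniformly in $\lambda$. Only large $|k|$ needs comment, and by symmetry we take $k>0$. The substitution $x=L-(2bk)^{-1/3}s$ gives
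$$E_j(k)=k^2-2bLk+(2bk)^{2/3}(a_j+o(1)),\qquad k\to+\infty,$$
where the $a_j$ are the simple Dirichlet eigenvalues of $-\partial_s^2+s$ on $(0,\infty)$. So $E_q(k)$ is uniformly separated from the other eigenvalues. The $k$-derivative of $\hat H(k)-k^2$ is the fixed bounded operator $-2bx$. Analytic perturbation theory now bounds all derivatives of positive order of $\pi_q(k)$ and $E_q(k)-k^2$. The claim follows from \eqref{m} and $\partial_k\psi_q=\pi_q'\psi_q$.

Put $X=\chi(D)$ and $r=Xu-\psi u$. For any $\Gamma\ge1$,
$$r=(m(0)-1)\psi u+\frac{\chi(D)-\chi(0)}{D}\,Du=\frac{\chi(D)-\psi}{\Gamma+iD}\,(\Gamma u+u').$$
The symbols of the two quotients have ${\rm H}^3$ norms $O(1)$ and $O(\Gamma^{-1/2})$, and $m(0)-1=O(\lambda)$. By \eqref{mult},
\begin{equation}\label{r}
\int\tau|r|^2\le C{\mathfrak e}[u],\qquad\int\rho|r|^2\le C\int\big(\Gamma^{-1}\tau|u'|^2+\Gamma\rho|u|^2\big).
\end{equation}
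By \eqref{wts}, $g(|u||r|+|r|^2)\le s\tau|r|^2+C_s\rho(|u|^2+|r|^2)$ for every $s>0$. Taking $s$ small and then $\Gamma$ large, we obtain
\begin{equation}\label{diag}
\Big|\langle VXu,Xu\rangle-\int w|u|^2\Big|\le\int\Big(\frac\mu4\tau|u'|^2+C\rho|u|^2\Big).
\end{equation}

{\em Step 2: decoupling.} Let $P^\perp=1-\pi_q(D)$, and let $B$ be the restriction of $H_\ell-E$ to the range of $P^\perp$. Each element of the form domain of $H_\ell$ is uniquely written as $Xu+f$, with $u\in{\rm H}^1$ periodic and $f$ in the form domain of $B$. By \eqref{m}, $X^*(H_\ell-E)X=h_\ell-\Lambda$. We impose $u(\pm\ell)=0$, which changes the counting function by at most one.

If $q\ge2$, take $\zeta\in C_0^\infty(\re)$ equal to $1$ near $0$, with $E_{q-1}<\cE_q$ on its support. If $q=1$, take $\zeta=1$, $V_1=V$, $V_2=0$. In both cases $B^{-1}P^\perp\zeta(D)$ is uniformly bounded for small $\lambda$. Decompose
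$$VXu=\zeta(D)F_1+F,\qquad F_1=V_1\psi u,\qquad F=Vr+V_2\psi u+(1-\zeta(D))F_1 .$$
For $q\geq2$, apply \eqref{mult} to the symbol $(1-\zeta(k))/k$ and the function $DF_1$. This is allowed because $F_1$ vanishes at $\pm\ell$. Together with \eqref{wts} and \eqref{r}, we get for every $q$
\begin{equation}\label{F}
\int g^{-1}|F|^2\le C{\mathfrak e}[u].
\end{equation}

Set $Su=B^{-1}P^\perp\zeta(D)F_1$ and $\tilde f=f+Su$. Then
\begin{equation}\label{S}
\|Su\|^2+|B[Su]|\le C\|F_1\|^2\le C\int\rho|u|^2 .
\end{equation}
Completing the square, we write the form ${\mathcal Q}$ of $H_\ell+V-E$ as
$${\mathcal Q}[Xu+f]=(h_\ell-\Lambda)[u]+\langle VXu,Xu\rangle+B[\tilde f]-B[Su]+2{\rm Re}\langle F,f\rangle+\langle Vf,f\rangle .$$
The last two terms are bounded in modulus by $s\int g^{-1}|F|^2+C_s\int g(|\tilde f|^2+|Su|^2)$. Take $s$ small. By \eqref{diag}--\eqref{S}, ${\mathcal Q}$ lies between the two forms ${\mathfrak a}_\pm[u]+B[\tilde f]\pm C\int g|\tilde f|^2$, where
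$${\mathfrak a}_\pm[u]=\int\big(\mu c_\pm^2|u'|^2+(w-\Lambda\pm C\rho)|u|^2\big),\qquad c_\pm=(1\pm\tau/2)^{1/2}.$$

{\em Step 3: counting.} The map $(u,f)\mapsto(u,\tilde f)$ is bijective. Hence
$$N({\mathfrak a}_+)+N(B+CP^\perp gP^\perp)\le N(H_\ell+V-E)\le N({\mathfrak a}_-)+N(B-CP^\perp gP^\perp)+1 .$$
Use \eqref{bs} and \eqref{ii} with $K=(2Cg)^{1/2}P^\perp$, $\cM=\pm2$ and $T=0$. Since $R^\perp$ is tame, Lemma \ref{l5} gives $N(B\pm CP^\perp gP^\perp)=N(B)+O(1)$.

The substitution $u=\tilde u/c_\pm$ turns ${\mathfrak a}_\pm$ into the Dirichlet form of $\mu D^2$ plus the potential
$$\mu c_\pm''/c_\pm+c_\pm^{-2}(w-\Lambda\pm C\rho)=w-\Lambda+O(\rho).$$
Here we used $|c_\pm''|\le C\tau\jy^{-2}$, $\jy^{-2}+|w-\Lambda|\le Cp^2$, and $\tau p^2=\rho$. Since $N(H_\ell-E)=N(h_\ell-\Lambda)+N(B)$, the proposition follows.
\end{proof}

{\bf 4.6.} To obtain Corollary \ref{c1}, note that (A) holds with $W=\omega_\pm|y|^{-\alpha}$ for $\pm y\ge1$. By Lemma \ref{l2} and the local integrability of $|y|^{-\alpha/2}$, we may replace $w$ in $\Xi$ by $\omega_\pm|y|^{-\alpha}$ on the whole half-lines, with error $O(1)$. Now substitute $|y|=|\omega_\pm/\lambda|^{1/\alpha}t$ and use the beta integrals
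$$\int_0^\infty\!\big((1+t^{-\alpha})^{1/2}-1\big)dt=\pi{\mathcal C}_\alpha\csc\frac\pi\alpha,\qquad\int_0^\infty\!\big((1-t^{-\alpha})_+^{1/2}-1\big)dt=\pi{\mathcal C}_\alpha\cot\frac\pi\alpha .$$

\section{Optimality of the Remainder}
In this section we prove Theorem \ref{t1} (ii). We construct many wells which just fail to bind in the 1D model. A transverse perturbation, invisible in $w$, then makes each of them bind in the strip.\\

{\bf 5.1.} We start with the wells. For $y\ge1$ let now $p=y^{-\alpha/2}$, and introduce the variable $t=20\int_1^yp$. Since $p\ge1/y$, both $\ln y$ and $\ln p$ are Lipschitz in $t$ with constant $1/20$. Define $y_j$ and $t_j=t(y_j)$ by $\ln y_1=1$ and $t_{j+1}=t_j+20\ln y_j$. Then
\begin{equation}\label{cnt}
\ln y_{j+1}\le2\ln y_j,\qquad\int_{y_j}^{y_{j+1}}\frac{p\,dy}{\ln y}\le1 .
\end{equation}
The intervals $\cW_j=\{y:|t-t_j|\le6\ln y_j\}$ are thus separated by $t$-distances of at least $2$.

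Choose a smooth $Z(t)$, bounded with all its derivatives and equal to $-\tanh(t-t_j)$ on $\cW_j$. Put $z=20pZ$ and $U=\mu(\partial_yz+z^2)$. Then $|\partial_y^rU|\le C_rp^{2+r}$, and
\begin{equation}\label{pos}
\mu D^2+U=\mu(\partial_y-z)^*(\partial_y-z)\ge0
\end{equation}
on every interval with Dirichlet conditions. On $\cW_j$ this expression annihilates $1/\cosh(t-t_j)$.

Let ${\mathfrak h}=\hat H(0)-\cE_q$. Take a real nonzero $\varphi\in C_0^\infty(I_L)$, supported where $\psi\ne0$. We choose its support so short that $c_0:=\langle{\mathfrak h}\varphi,\varphi\rangle>0$. The function $\phi={\mathfrak h}\varphi/\psi$ is smooth, with $\int\phi\psi^2=0$ and $\int\phi\varphi\psi=c_0$. For $M\ge1$ put
$$V_*=U(y)+Mp(y)^2\phi(x),\qquad\cL=H_0+V_*-\cE_q={\mathfrak h}-2bxD+D^2+V_* .$$
The effective potential of $V_*$ is $U$.

\begin{lemma}\label{l7}
One can fix $M$ so that, for all large $j$, there is $\Psi_j$ in the domain of $H_0$, supported in $\bar I_L\times\cW_j$, with
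\begin{equation}\label{neg}
\langle\cL\Psi_j,\Psi_j\rangle+\|(Mp)^{-1}\cL\Psi_j\|^2<0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $u=\zeta_j/\cosh(t-t_j)$. Here $\zeta_j\in C_0^\infty(\cW_j)$ is real, equals $1$ for $|t-t_j|\le6\ln y_j-1$, and has uniformly bounded $t$-derivatives. Put $\hbar=p(y_j)\ge1/y_j$. We write $[r]$ for any function supported in $\bar I_L\times\cW_j$ and bounded by $C\hbar^re^{-|t-t_j|/4}$, with $C$ independent of $j$ and $M$.

Since $(p/\hbar)^{\pm1}\le e^{|t-t_j|/20}$, we have $D^ru=[r]$ for $r\le4$. For the same reason,
$$\langle[r],[r']\rangle=O(\hbar^{r+r'-1}),\qquad\|p^{-1}[r]\|^2=O(\hbar^{2r-3}),\qquad\int p^4u^2dy\ge c\hbar^3 .$$
Also $(\mu D^2+U)u=[5]$, because this function is $O(p^2e^{-|t-t_j|})$ and is supported where $e^{-|t-t_j|/2}\le C\hbar^3$.

Expand $\psi_q(\cdot;k)=\psi+k\psi^{(1)}+k^2\psi^{(2)}+\dots$. The coefficients are real, vanish at $\pm L$, and satisfy
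$${\mathfrak h}\psi^{(1)}=2bx\psi,\qquad{\mathfrak h}\psi^{(2)}-2bx\psi^{(1)}+\psi=\mu\psi .$$
Set $\Psi_j=\psi u+\psi^{(1)}Du+\psi^{(2)}D^2u-M\varphi p^2u$. These identities and ${\mathfrak h}\varphi=\phi\psi$ give $\cL\Psi_j=\psi(\mu D^2+U)u+G_3+G_4$, where
\begin{align*}
G_3&=(\psi^{(1)}-2bx\psi^{(2)})D^3u+V_*\psi^{(1)}Du+2bxM\varphi D(p^2u)=M[3],\\
G_4&=\psi^{(2)}D^4u+V_*\psi^{(2)}D^2u-M\varphi D^2(p^2u)-MV_*\varphi p^2u\\
&=-M^2\phi\varphi p^4u+M[4].
\end{align*}
The term $\langle G_3,\psi u\rangle$ is purely imaginary, whereas $\langle\cL\Psi_j,\Psi_j\rangle$ is real. Taking real parts, we find
\begin{align*}
\langle\cL\Psi_j,\Psi_j\rangle&=-c_0M^2\int p^4u^2dy+O(M\hbar^3)+O(M^3\hbar^4),\\
\|(Mp)^{-1}\cL\Psi_j\|^2&=O(\hbar^3)+O(M^2\hbar^5).
\end{align*}
The sum is negative if first $M$, and then $j$, is taken large.
\end{proof}

{\bf 5.2.} We now tune long groups of wells to a sequence of energies. Fix a large $a_1$. Given $a_n$, choose $Y_n>a_n$ so large that
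$$\lambda_n:=(-1)^nY_n^{-\alpha}\quad\text{satisfies}\quad\Theta_\alpha(\lambda_n)\ge na_n,$$
and put $a_{n+1}=Y_n^{\alpha/(\alpha-1)}$. Let $0\le\vartheta_n\le1$ be smooth, equal to $1$ on $(a_n,Y_n)$, supported within $t$-distance $1$ of this interval, and with uniformly bounded $t$-derivative. The supports are disjoint. Define
$$V=\sum_n\vartheta_n\,(V_*+\lambda_n),\qquad G=M^2p^2\sum_n\vartheta_n .$$
Then $V$ is smooth, $V,G\in\cD_\alpha$, $\partial_yV\in\cD_{3\alpha/2}$, and $w=U+\lambda_n$ on $(a_n,Y_n)$. By \eqref{cnt} and \eqref{theta}, the number $\nu_n$ of intervals $\cW_j$ contained in $(a_n,Y_n)$ is at least $c\,\Theta_\alpha(\lambda_n)$ for large $n$.

Let $A=H_\ell+V-E$, with $\ell>2Y_n$. For these $\nu_n$ indices and $\lambda=\lambda_n$ we have $A\Psi_j=\cL\Psi_j$. By continuity, \eqref{neg} holds for them with $A$ in place of $\cL$ whenever $\lambda$ lies in a short interval $\Delta_n=(\lambda_n-s_n,\lambda_n)$. Here $0<s_n<|\lambda_n|/2$ does not depend on $\ell$.

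Let $\lambda\in\Delta_n$, let $\Psi$ be a linear combination of these $\Psi_j$, and let $f$ lie in the negative spectral subspace of $A+G$. The $\Psi_j$ have disjoint supports, so
$$A[\Psi+f]\le\big(A[\Psi]+\|(Mp)^{-1}A\Psi\|^2\big)+(A+G)[f]<0$$
unless $\Psi=f=0$. In particular the two subspaces are independent, and $N(A)\ge\nu_n+N(A+G)$. In other words,
$$\xi_\ell(E;V)\le\xi_\ell(E;V+G)-\nu_n .$$
Apply the finite-volume form of Theorem \ref{t2} (ii) to $V+G$, with $\varepsilon=1/2$ and $\beta=\min(\alpha,3/2)$. Denoting the upper effective potential by $\tilde w$, we get
\begin{equation}\label{last}
\xi_\ell(E;V)\le\xe_\ell(\lambda;\tilde w)-\nu_n+o(\Theta_\alpha(\lambda_n)).
\end{equation}
Here $\tilde w\in\cD_\alpha$ and $\tilde w\ge w$. Both potentials vanish outside the supports of the cut-offs.

It remains to compare $N_I(w-\lambda)$ with $N_I(\tilde w-\lambda)$ on five consecutive intervals.
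\begin{itemize}
\item On $(-\ell,0)$ they coincide.
\item On $(0,a_n)$ both are $O(a_n)=o(\Theta_\alpha(\lambda_n))$, by \eqref{free}.
\item On $(a_n,Y_n)$ both vanish, by \eqref{pos} and $\lambda<\lambda_n$.
\item On the next interval of $t$-length $1$ both are $O(1)$, by \eqref{free}.
\item On the rest, $w$ and $\tilde w$ have supremum norm $O(a_{n+1}^{-\alpha})=o(|\lambda|)$ and $L^1$ norm $O(a_{n+1}^{1-\alpha})=O(|\lambda|)$. So both counting functions vanish if $\lambda<0$. If $\lambda>0$, they differ by $O(1)$, by \eqref{free}.
\end{itemize}
Thus $\tilde w$ may be replaced by $w$ in \eqref{last}. Letting $\ell\to\infty$ and using Lemma \ref{l4}, we obtain
$$\xi(\cE_q+\lambda;V)\le\xe(\lambda;w)-c\,\Theta_\alpha(\lambda)$$
almost everywhere on $\Delta_n$, for all large $n$. The signs of the $\lambda_n$ alternate, and Theorem \ref{t1} (ii) is proved.

\end{document}
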